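\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\exL{{\mathrm{ex}_L}}

\title{Pentagon-Free Linear Hypergraphs and Closed Polygons in Behrend Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\exL(n,C_\ell^r)$ denote the largest number of edges in a linear $r$-uniform hypergraph on $n$ vertices with no linear cycle of length $\ell$. Collier-Cartaino, Graber and Jiang \cite{CGJ} proved that $\exL(n,C_5^r)=O(n^{3/2})$, and this was known to be sharp for $r=3$. We show that $\exL(n,C_5^r)=n^{3/2-o(1)}$ for every $r\ge 3$; our hypergraphs contain no Berge triangles or Berge pentagons. More generally, for every $k\ge1$ and $r\ge k+1$, we construct $r$-partite hypergraphs with $n^{1+1/k-o(1)}$ edges in which no Berge cycle of length at most $2k+1$ visits a part exactly once, and we show that this exponent is optimal. The edges are the points of an almost full-dimensional subset of a $(k+1)$-dimensional grid, cut out by finitely many Behrend conditions.
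\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Basic Problem} We pursue two connected aims: 1) to find the Tur\'an exponent of the pentagon among linear hypergraphs of arbitrary uniformity, and 2) to construct large sets of lattice points in which every short closed polygon, with sides in prescribed directions, closes up separately in each direction. The first will follow from the three-dimensional case of the second.

An \textit{$r$-graph} is a hypergraph whose edges all have $r$ vertices. It is \textit{linear} if two edges share at most one vertex. A \textit{Berge cycle} of length $\ell\ge2$ consists of distinct edges $e_1,\ldots,e_\ell$ and distinct vertices $v_1,\ldots,v_\ell$ such that
\[
v_j\in e_j\cap e_{j+1}\qquad (j\in\Z/\ell\Z).
\]
If consecutive edges share exactly one vertex and all other pairs are disjoint, the edges form the \textit{linear cycle} $C^r_\ell$. We write $\exL(n,C^r_\ell)$ for the maximum number of edges in a linear $r$-graph on $n$ vertices containing no $C^r_\ell$. Throughout, $r$ and $\ell$ are fixed and $n\to\infty$.

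Collier-Cartaino, Graber and Jiang \cite{CGJ} proved that, for all $r,\ell\ge3$,
\begin{equation}\label{CGJbound}
\exL(n,C^r_\ell)=O\left(n^{1+1/\lfloor \ell/2\rfloor}\right).
\end{equation}
The problem is to decide whether the exponent is correct. A hypergraph version of the Erd\H{o}s girth conjecture (see \cite{SV}) predicts that it is, even if all Berge cycles of length at most $\ell$ are forbidden together. We settle the case $\ell=5$ of the problem.

\vspace{3mm}

\textbf{Theorem \ref{Pentagon}.} For every $r\ge3$ there is a constant $C$ such that, for all large $n$, some linear $r$-graph on $n$ vertices has at least $n^{3/2}e^{-C\sqrt{\log n}}$ edges and no Berge cycle of length $3$ or $5$. In particular,
\[
\exL(n,C^r_5)=n^{3/2-o(1)}.
\]

\vspace{3mm}

Let us recall what was known. For triangles the exponent is $2$. This is due to Ruzsa-Szemer\'edi \cite{RS} for $r=3$ and to Erd\H{o}s-Frankl-R\"odl \cite{EFR} in general, and both constructions rest on Behrend's \cite{Beh}. For quadrilaterals, Lazebnik-Verstra\"ete \cite{LV} found $3$-graphs of girth five with $(\frac16+o(1))n^{3/2}$ edges.

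The closest earlier work concerns triple systems. Kostochka, Mubayi and Verstra\"ete (see \cite{CGJ}) showed that $\exL(n,C^3_5)=\Theta(n^{3/2})$. Ergemlidze-Gy\H{o}ri-Methuku \cite{EGM} determined the asymptotics for Berge pentagons in linear $3$-graphs, and showed that (\ref{CGJbound}) is sharp for $r=3$ and $\ell=5,7,9,13$. For the pentagon in arbitrary uniformity, the best lower bound that we have found in the literature has exponent $4/3$. It comes from applying the passage from codes to hypergraphs (see \cite{HTT}) to Dumer's codes of distance six \cite{Dum}.

Our hypergraphs do contain quadrilaterals, so they do not prove the girth conjecture for $\ell=5$. When quadrilaterals are also forbidden, Conlon-Fox-Sudakov-Zhao \cite{CFSZ} proved the upper bound $o(n^{3/2})$, and the lower bound $n^{3/2-o(1)}$ is conjectural even for $r=3$ (\cite{Con}, Conjecture 4.4).

\subsection{Closed Polygons in a Lattice} Fix $k\ge1$ and $r\ge2$, and consider the vectors
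\begin{equation}\label{directions}
d_i=(1,i,i^2,\ldots,i^k)\in\Z^{k+1}\qquad (1\le i\le r).
\end{equation}
Any $k+1$ or fewer of them are linearly independent. A \textit{polygon} with $\ell$ sides in a set $\Omega\subseteq\Z^{k+1}$ is a sequence $p_0,p_1,\ldots,p_\ell=p_0$ of points of $\Omega$ such that
\begin{equation}\label{polygon}
p_t-p_{t-1}=s_t\,d_{c_t},\qquad s_t\in\Z\setminus\{0\},\quad 1\le c_t\le r .
\end{equation}
We call $c_t$ the \textit{color} of the $t$th side. A color is \textit{solitary} if it occurs on exactly one side. The polygon is \textit{balanced} if $\sum_{t:\,c_t=i}s_t=0$ for every $i$.

By linear independence, all polygons with at most $k+1$ sides are balanced. Our main construction nearly doubles this range, at a subpolynomial cost in density.

\vspace{3mm}

\textbf{Theorem \ref{Polygons}.} There is a constant $C=C(k,r)$ such that, for every $N\ge2$, some set $\Omega\subseteq\{0,\ldots,N-1\}^{k+1}$ with
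\[
|\Omega|\ge N^{k+1}e^{-C\sqrt{\log N}}
\]
has the following property: every polygon in $\Omega$ with at most $2k+1$ sides is balanced.

\vspace{3mm}

For $r\ge k+2$, the number $2k+1$ cannot be increased. In the language of hypergraphs, the theorem gives a colored relaxation of the girth conjecture which holds for every $k$ (Theorem \ref{Colored}).

Several of the ingredients are classical. Lines with the directions (\ref{directions}) underlie Wenger's graphs \cite{Wen}. The use of Behrend's spheres for the equations $y_1+\cdots+y_m=my_{m+1}$ is standard (see \cite{Ruz, Alon}), as is the device of intersecting random translates. Yekhanin \cite{Yek} has recently used a sphere condition to replace one moment check in a code. In our setting, sphere conditions replace $k$ of the $2k+1$ coordinates that linear independence alone would require. Cycles with a solitary color also occur in the study of locally decodable codes \cite{HKMMS}.

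\subsection{Outline} The sections are arranged as follows.

In section 2, we review the example for triple systems and see what goes wrong when a fourth direction is added.

In section 3, we attach to each polygon with a solitary color a linear form which sends some of its vertices to a solution of a convex equation.

In section 4, we construct $\Omega$ and prove Theorem \ref{Polygons}.

In section 5, we pass to hypergraphs and prove matching bounds for all $k$.

In section 6, we specialize to $k=2$, prove Theorem \ref{Pentagon}, and record two questions.

\section{The Case of Triple Systems and General Expectations}

\subsection{The Cubic Grid} For a finite set $\Omega\subseteq\Z^{k+1}$, let $V_i$ be the set of lines with direction $d_i$ that meet $\Omega$. We define an $r$-partite $r$-graph $H(\Omega)$ with parts $V_1,\ldots,V_r$. It has one edge for each $p\in\Omega$, consisting of the $r$ lines through $p$. Two points lie on at most one common line, so these edges are distinct and $H(\Omega)$ is linear.

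The edges of a Berge cycle of $H(\Omega)$ are distinct points of $\Omega$, and consecutive points are joined by the lines $v_j$. Since each $d_i$ has first coordinate $1$, the steps are nonzero integer multiples of the $d_i$. Thus \textit{a Berge cycle of length $\ell$ gives a polygon in $\Omega$ with $\ell$ sides, whose colors are the indices of the parts containing $v_1,\ldots,v_\ell$.}

Take $k=2$ and $r=3$, and let $\Omega$ be the whole grid $\{0,\ldots,N-1\}^3$. Then $H(\Omega)$ has $N^3$ edges and $O(N^2)$ vertices. As $d_1,d_2,d_3$ are independent, every polygon is balanced, and so has no solitary color. But in a Berge triangle or pentagon, adjacent sides have different colors, and this forces a solitary color. Hence there are no such cycles. After a change of coordinates, this is essentially the example of \cite{EGM}.

\subsection{Some Expectations} Now keep $k=2$, so as to preserve the exponent $3/2$, and let $r\ge4$. The relation
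\[
-d_1+3d_2-3d_3+d_4=0
\]
produces a pentagon with sides
\[
d_1,\quad 3d_2,\quad -2d_1,\quad -3d_3,\quad d_4.
\]
Each diagonal is a combination of two different $d_i$ with nonzero coefficients, so it is parallel to no $d_i$. The pentagon therefore gives a copy of $C^r_5$. By the multidimensional Szemer\'edi theorem \cite{FK}, every subset of fixed positive density in a large grid contains a homothetic copy of it. We must accordingly look for a set $\Omega$ whose density tends to zero, but more slowly than any negative power of $N$.

Behrend's construction supplies such sets for convex linear equations. To use it, we need a linear form whose values at the vertices of a polygon satisfy a convex equation. The difficulty is that the colors of a polygon do not determine its shape: a pentagon with five different colors has two free side lengths. A single form must work for all of these shapes.

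\section{Behrend Sets and Test Forms}

\subsection{Behrend Sets} We include the proof of the following standard statement.

\begin{prop}[Behrend]\label{Behrend}
For every $D\ge2$ there is a constant $C_0$ such that, for every $N\ge2$, some set $B\subseteq\{0,\ldots,N-1\}$ with $|B|\ge Ne^{-C_0\sqrt{\log N}}$ has the following property. If $1\le m\le D$ and $y_1,\ldots,y_{m+1}\in B$ satisfy
\begin{equation}\label{convex}
y_1+\cdots+y_m=m\,y_{m+1},
\end{equation}
then $y_1=\cdots=y_{m+1}$.
\end{prop}

\begin{proof}
For bounded $N$ we may take $B=\{0\}$ and enlarge $C_0$, so assume that $N$ is large. Put
\[
h=\left\lceil\sqrt{\log N}\,\right\rceil,\qquad M=\left\lfloor N^{1/h}/D\right\rfloor .
\]
Then $N^{1/h}/(2D)\le M\le e^{\sqrt{\log N}}$. The squared Euclidean norm takes at most $hM^2$ values on $\{0,\ldots,M-1\}^h$, so it has a level set $\Sigma$ with at least $M^h/(hM^2)$ elements. Let $B$ consist of the integers whose digit vectors in base $DM$ lie in $\Sigma$. These integers are less than $(DM)^h\le N$, and
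\[
|B|\ge N(2D)^{-h}h^{-1}e^{-2\sqrt{\log N}}\ge Ne^{-C_0\sqrt{\log N}} .
\]

Since $m\le D$, no carries occur on either side of (\ref{convex}). The digit vectors $\mathbf y_j$ therefore satisfy the same equation. They all have the same norm, so
\[
\sum_{j=1}^m\|\mathbf y_j-\mathbf y_{m+1}\|^2
=2m\|\mathbf y_{m+1}\|^2-2\Bigl\langle\,\sum_{j=1}^m\mathbf y_j,\ \mathbf y_{m+1}\Bigr\rangle=0 .\qedhere
\]
\end{proof}

Equation (\ref{convex}) is translation invariant, so every translate of $B$ has the same property.

\subsection{The Test Forms} To a polynomial $f=f_0+f_1X+\cdots+f_kX^k\in\Z[X]$ we associate the linear form
\[
\Lambda_f(x_0,\ldots,x_k)=f_0x_0+\cdots+f_kx_k .
\]
Thus $\Lambda_f(d_i)=f(i)$.

\begin{definition}
A \textbf{datum} $\delta=(a_1,\ldots,a_m;R,T)$ consists of a sequence of $m\ge1$ distinct colors and two sets of colors $R$ and $T$, such that $\{a_1,\ldots,a_m\}$, $R$ and $T$ are pairwise disjoint and
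\begin{equation}\label{sizes}
m+|R|\le k+1,\qquad |R|+|T|\le k .
\end{equation}
\end{definition}

Given a datum, let
\[
g(X)=\prod_{b\in R\cup T}(X-b).
\]
By the second inequality in (\ref{sizes}), $g$ has degree at most $k$. Moreover, $g(a_j)\ne0$ for every $j$. By the first inequality, we may prescribe the values of a rational polynomial of degree at most $k$ on $R\cup\{a_1,\ldots,a_m\}$. Clearing denominators, we obtain an integer $\nu\ge1$ and a polynomial $f\in\Z[X]$ of degree at most $k$ such that
\begin{equation}\label{interp}
f(b)=0\quad(b\in R),\qquad\quad j\,f(a_j)=\nu\,g(a_j)\quad(1\le j\le m).
\end{equation}
We fix one such $f$ for each datum, and call $\Lambda_\delta:=\Lambda_f$ the \textit{test form} of $\delta$. There are finitely many test forms, and they depend only on $k$ and $r$.

\begin{prop}\label{Test}
Let $p_0,\ldots,p_\ell=p_0$ be a polygon in $\Z^{k+1}$ with $\ell\le2k+1$ sides and with a solitary color. Then there are a datum $\delta=(a_1,\ldots,a_m;R,T)$ and vertices $q_1,\ldots,q_{m+1}$ of the polygon such that the integers $y_j=\Lambda_\delta(q_j)$ satisfy
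\[
y_1+\cdots+y_m=m\,y_{m+1}\qquad\text{and}\qquad y_1\ne y_2 .
\]
\end{prop}

\begin{proof}
We use the notation of (\ref{polygon}). Let $R$ be the set of colors that occur at least twice, and let $u\ge1$ be the number of solitary colors. Counting sides gives
\begin{equation}\label{count}
u+2|R|\le2k+1 .
\end{equation}
In particular $|R|\le k$, so that
\[
m:=\min\{u,\ k+1-|R|\}\ge1 .
\]
Let $t_1<\cdots<t_m$ be the indices of the first $m$ sides whose colors are solitary. Put $a_j=c_{t_j}$, and let $T$ be the set of the other $u-m$ solitary colors.

We check that $\delta=(a_1,\ldots,a_m;R,T)$ is a datum. The first inequality in (\ref{sizes}) holds by the choice of $m$. If $m=u$, then $|R|+|T|=|R|\le k$. Otherwise $m=k+1-|R|$, and (\ref{count}) gives
\[
|R|+|T|=u+2|R|-(k+1)\le k .
\]

Let $f$, $g$ and $\nu$ be attached to $\delta$ as above. The polygon is closed, so $\sum_t s_td_{c_t}=0$. We apply $\Lambda_g$ to this identity. Since $g$ vanishes on $R\cup T$, we get
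\begin{equation}\label{closed}
\sum_{j=1}^m s_{t_j}\,g(a_j)=0 .
\end{equation}

Now put $t_0=0$, and let $q_{j+1}=p_{t_j}$ for $0\le j\le m$. For $1\le j\le m$, every side with index strictly between $t_{j-1}$ and $t_j$ has its color in $R$, where $f$ vanishes. Hence
\begin{equation}\label{steps}
y_{j+1}-y_j=s_{t_j}f(a_j).
\end{equation}
Combining (\ref{steps}), (\ref{interp}) and (\ref{closed}), we find that
\[
m\,y_{m+1}-(y_1+\cdots+y_m)=\sum_{j=1}^m j\,(y_{j+1}-y_j)=\nu\sum_{j=1}^m s_{t_j}\,g(a_j)=0 .
\]
Finally, $y_2-y_1=\nu\,s_{t_1}g(a_1)\ne0$.
\end{proof}

\textbf{Example 1}. Let $k=2$, and consider a pentagon with colors $1,2,3,4,5$. Here $R=\varnothing$, $T=\{4,5\}$ and $g=(X-4)(X-5)$, so (\ref{closed}) reads $12s_1+6s_2+2s_3=0$. We may take $\nu=3$ and $f=10X^2-57X+83$, whose values at $1,2,3$ are $36,9,2$. Whatever the side lengths, the values of $83x_0-57x_1+10x_2$ at the first four vertices satisfy $y_1+y_2+y_3=3y_4$.

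\textbf{Example 2}. The pentagon of section 2 has colors $1,2,1,3,4$. Here $R=\{1\}$, $T=\{4\}$ and $g=(X-1)(X-4)$. We may take $\nu=2$ and $f=3X^2-13X+10$. The values of the test form at $p_0$, $p_2$ and $p_4$ are then a nonconstant arithmetic progression.

\section{The Construction of the Point Set}

We now impose one Behrend condition for each test form.

\begin{thm}\label{Polygons}
Let $k\ge1$ and $r\ge2$. There is a constant $C=C(k,r)$ such that, for every $N\ge2$, some set $\Omega\subseteq\{0,\ldots,N-1\}^{k+1}$ with
\[
|\Omega|\ge N^{k+1}e^{-C\sqrt{\log N}}
\]
has the following property: every polygon in $\Omega$ with at most $2k+1$ sides is balanced.
\end{thm}

\begin{proof}
Let $\Delta$ be the set of all data. Choose an integer $L=L(k,r)$ such that $|\Lambda_\delta(p)|\le LN$ for all $\delta\in\Delta$ and all points $p$ of the grid. Let $B$ be the set of Proposition \ref{Behrend} for $D=k+1$. Choose integers $z_\delta$, for $\delta\in\Delta$, independently and uniformly from $\{-LN,\ldots,(L+1)N-1\}$, and put
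\[
\Omega=\left\{p\in\{0,\ldots,N-1\}^{k+1}\ :\ \Lambda_\delta(p)+z_\delta\in B\ \text{ for all }\delta\in\Delta\right\}.
\]

For every grid point $p$ and every $b\in B$, the integer $b-\Lambda_\delta(p)$ is one of the $(2L+1)N$ possible values of $z_\delta$. So $p$ belongs to $\Omega$ with probability
\[
\left(\frac{|B|}{(2L+1)N}\right)^{|\Delta|}\ge e^{-C\sqrt{\log N}}
\]
for a suitable $C=C(k,r)$. We fix a choice of the $z_\delta$ for which $|\Omega|$ is at least its expectation.

Consider a polygon in $\Omega$ with at most $2k+1$ sides. If it had a solitary color, Proposition \ref{Test} would give a nonconstant solution of (\ref{convex}), with $m\le k+1$, in the set $B-z_\delta$. This contradicts Proposition \ref{Behrend}. Hence every color that occurs does so at least twice, and at most $k$ colors occur. The corresponding vectors $d_i$ are linearly independent. The identity
\[
\sum_i\Bigl(\,\sum_{t:\,c_t=i}s_t\Bigr)d_i=0
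\]
now shows that the polygon is balanced.
\end{proof}

\section{Hypergraphs Without Short Solitary Cycles}

Let $H$ be an $r$-partite $r$-graph with specified parts $V_1,\ldots,V_r$; thus every edge has one vertex in each part. We call a Berge cycle \textit{solitary} if some part contains exactly one of its vertices $v_1,\ldots,v_\ell$. Let $u_r(n,\ell)$ be the maximum number of edges in such an $H$ with $n$ vertices and no solitary Berge cycle of length at most $\ell$.

\begin{thm}\label{Colored}
Let $k\ge1$ and $r\ge k+1$. There is a constant $C=C(k,r)$ such that, for all large $n$,
\[
n^{1+1/k}e^{-C\sqrt{\log n}}\ \le\ u_r(n,2k+1)\ \le\ u_r(n,2k)\ \le\ n^{1+1/k}.
\]
\end{thm}

\begin{proof}
We begin with the lower bound. Put
\[
N=\left\lfloor \frac{(n/r)^{1/k}}{2r^k}\right\rfloor ,
\]
and let $\Omega$ be the set of Theorem \ref{Polygons}. The line with direction $d_i$ through $p=(x_0,\ldots,x_k)$ is determined by the point $p-x_0d_i$. This point has first coordinate $0$, and its other $k$ coordinates are integers in the interval $(-r^kN,N)$. Hence $H(\Omega)$ has at most $r(2r^kN)^k\le n$ vertices, and we add isolated vertices to make the number exactly $n$. After enlarging $C$, the number of edges is
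\[
|\Omega|\ge n^{1+1/k}e^{-C\sqrt{\log n}} .
\]
By section 2.1, a solitary Berge cycle of length at most $2k+1$ would give a polygon in $\Omega$ with at most $2k+1$ sides and a solitary color. Such a polygon is not balanced, so no such cycle exists.

The middle inequality is immediate. For the last, let $H$ have $n$ vertices, $E>0$ edges, and no solitary Berge cycle of length at most $2k$. Repeatedly delete a vertex of degree less than $E/n$, together with its edges. Fewer than $E$ edges are deleted in all, so we are left with a nonempty hypergraph of minimum degree at least $E/n$. In this hypergraph, fix $w_1\in V_1$ and consider the sequences
\[
w_1,\ e_1,\ w_2,\ e_2,\ \ldots,\ e_k,\ w_{k+1},\qquad w_i\in V_i,\quad w_i,w_{i+1}\in e_i ,
\]
where edges may repeat. There are at least $(E/n)^k$ of them.

Suppose that two different sequences end at the same vertex, and mark the second with primes. Let $i$ be least with $e_i\ne e_i'$, so that $w_i=w_i'$. In the bipartite incidence graph of $H$, the walk
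\[
e_i,\ w_{i+1},\ \ldots,\ e_k,\ w_{k+1},\ e_k',\ \ldots,\ w_{i+1}',\ e_i'
\]
has length at most $4k-2$ and avoids $V_i$. It contains a path from $e_i$ to $e_i'$. Closing this path through $w_i$ gives a cycle of length at most $4k$ in the incidence graph. This is a Berge cycle of length at most $2k$ whose only vertex in $V_i$ is $w_i$, a contradiction. The sequences therefore have distinct last vertices, and $(E/n)^k\le n$.
\end{proof}

\noindent\textbf{Remark}. The upper bound shows that the range in Theorem \ref{Polygons} is sharp when $r\ge k+2$. Indeed, suppose that all polygons with at most $2k+2$ sides in some $\Omega\subseteq\{0,\ldots,N-1\}^{k+1}$ are balanced. The hypergraph $H(\Omega)$ has $O(N^k)$ vertices. Applying the upper bound to it, with $k+1$ in place of $k$, gives
\[
|\Omega|=O\left(N^{k+1-\frac1{k+1}}\right).
\]

\section{The Case of the Pentagon}

\subsection{The Tur\'an Exponent} For lengths $3$ and $5$, every Berge cycle is solitary, so Theorem \ref{Colored} becomes a statement about ordinary cycles.

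\begin{thm}\label{Pentagon}
For every $r\ge3$ there is a constant $C$ such that, for all large $n$, some linear $r$-graph on $n$ vertices has at least $n^{3/2}e^{-C\sqrt{\log n}}$ edges and no Berge cycle of length $3$ or $5$. In particular,
\[
\exL(n,C^r_5)=n^{3/2-o(1)} .
\]
\end{thm}

\begin{proof}
Take the hypergraph $H(\Omega)$ from the proof of Theorem \ref{Colored}, with $k=2$. It is linear and has the required number of edges.

Consider a Berge cycle of length $\ell\le5$. The vertices $v_j$ and $v_{j+1}$ are distinct and both lie in $e_{j+1}$, so they belong to different parts. Hence each part contains at most $\lfloor\ell/2\rfloor\le2$ of the $v_j$. The cycle is not solitary, so each part contains either none of the $v_j$ or exactly two. Therefore $\ell$ is even.

A copy of $C^r_5$ is a Berge cycle of length $5$, so $\exL(n,C^r_5)\ge n^{3/2}e^{-C\sqrt{\log n}}$. The upper bound $O(n^{3/2})$ is the case $\ell=5$ of (\ref{CGJbound}).
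\end{proof}

The proof also identifies the short cycles that remain. Every Berge cycle of length at most $5$ in $H(\Omega)$ is a quadrilateral alternating between two parts, that is, a parallelogram in $\Omega$.

\subsection{Two Questions} For $r=3$ the factor $e^{-C\sqrt{\log n}}$ can be replaced by a constant. For $r\ge4$, section 2.2 shows that no subset of the grid achieves this, but we have no corresponding statement for arbitrary hypergraphs.

\vspace{3mm}

\textbf{Question A}. Is $\exL(n,C^r_5)=o(n^{3/2})$ for $r\ge4$?

\vspace{3mm}

Longer odd cycles need not be solitary: a heptagon may have colors $1,2,1,3,2,1,3$. Theorem \ref{Colored} therefore does not determine their Tur\'an exponents.

\vspace{3mm}

\textbf{Question B}. Is $\exL(n,C^r_7)=n^{4/3-o(1)}$ for every $r\ge4$?

\end{document}
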